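\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}
\def\real{{\mathbb R}}
\begin{document}
\title[Reflection and the multilinear HLS inequality]
{Reflection and the Multilinear Hardy-Littlewood-Sobolev Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A short proof is given for Beckner's sharp multilinear Hardy-Littlewood-Sobolev
inequality, including all cases of equality. One argument covers every dimension.
Its tools are H\"older's inequality, weak compactness, conformal invariance, and
reflection of the sphere in a single hyperplane.
\end{abstract}
\maketitle

The multilinear fractional integral
$$f\rightsquigarrow \int_{\real^{mn}} \prod_k f(x_k)\prod_{i<j}|x_i-x_j|^{-\gamma}\,dx_1\cdots dx_m$$
is conformally invariant on $L^p(\real^n)$ for one value of $p$. Its optimal bound
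was found by Lieb \cite{Lieb} for $m=2$ and by Beckner \cite{B95,B13} for all $m$.
The aim of this note is to obtain that bound from two observations on the sphere.
Adding a small multiple of the $L^m$ norm to the $L^p$ norm produces a maximizer
and places its center of mass at the origin. A maximizer with center of mass at the
origin is even across every equator, and so it is constant.

\section{Conformal invariance for a multilinear fractional integral}

Let $n\ge1$ and $m\ge2$. Primes denote dual exponents, $d\xi$ is normalized surface
measure on $S^n$, and $|S^n|=(4\pi)^{n/2}\Gamma(n/2)/\Gamma(n)$ is the area of the
sphere. The following is Theorem~15 of \cite{B13}.

\begin{thm}[Multilinear Hardy-Littlewood-Sobolev Inequality]\label{thm:main}
Let $1<p<m$ and $(m-1)\gamma=2n/p'$. For non-negative $f\in L^p(\real^n)$
\begin{gather}
\int_{\real^{mn}} \prod_k f(x_k)\prod_{i<j}|x_i-x_j|^{-\gamma}\,dx_1\cdots dx_m
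\le |S^n|^{m/p'}\,Z\,\|f\|_{L^p(\real^n)}^m\ ,\label{eq:main}\\
Z=\int_{(S^n)^m}\prod_{i<j}|\xi_i-\xi_j|^{-\gamma}\,d\xi_1\cdots d\xi_m<\infty\ .\notag
\end{gather}
Equality holds if and only if $f(x)=A(b^2+|x-x_0|^2)^{-n/p}$ almost everywhere for
some $A\ge0$, $b>0$ and $x_0\in\real^n$; that is, $f$ is $A(1+|x|^2)^{-n/p}$ up to
conformal automorphism.
\end{thm}

A non-sharp bound in one dimension is due to Christ \cite{Christ}. The proofs in
\cite{B95,B13} rest on the Brascamp-Lieb-Luttinger rearrangement inequality
\cite{BLL}. In \cite{B13} this is combined with a multilinear Young inequality,
Helly's theorem and symmetrization on hyperbolic space, and for $n=1$ with the
competing symmetries of Carlen and Loss \cite{CL}. None of these results is needed
here, nor is any prior form of the Hardy-Littlewood-Sobolev inequality.

The closest models for the present argument are bilinear. Frank and Lieb \cite{FL12}
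center an extremal by Hersch's device \cite{Hersch}, then show that it is constant
using the second variation and spherical harmonics. Hang and Wang \cite{HW} shortened
that scheme by noting that subcritical maximizers are centered automatically, through
an identity of Kazdan-Warner type. I borrow both ways of centering. The spectral step
is replaced by the two-point rearrangement of Baernstein and Taylor \cite{BT},
developed for multiple integrals by Burchard and Schmuckenschl\"ager \cite{BS} and
Morpurgo \cite{M}. Reflections are also used, through positive definiteness, in
\cite{FL10} for $m=2$ and $\gamma\ge n-2$. What this note contributes is the $L^m$
perturbation and the pairing of the centering condition with one two-point
rearrangement in Lemma~\ref{lem:reflect}.

First transfer the problem to the sphere. For $F\ge0$ on $S^n$ put
$$K=\prod_{i<j}|\xi_i-\xi_j|^{-\gamma}\ ,\qquad
\Lambda(F)=\int_{(S^n)^m}K\prod_k F(\xi_k)\,d\xi_1\cdots d\xi_m\ .$$
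With $\rho(x)=2/(1+|x|^2)$, the stereographic map $\xi(x)=(2x,1-|x|^2)/(1+|x|^2)$
satisfies $|\xi(x)-\xi(y)|^2=\rho(x)\rho(y)|x-y|^2$ and $|S^n|\,d\xi=\rho^n dx$.
For $f(x)=\rho(x)^{n/p}F(\xi(x))$, the left side of \eqref{eq:main} is
$|S^n|^m\Lambda(F)$, and $\|f\|_p=|S^n|^{1/p}\|F\|_p$. Thus \eqref{eq:main} reads
\begin{equation}\label{eq:sphere}
\Lambda(F)\le Z\,\|F\|_p^m\ .
\end{equation}

Recall the conformal group of $S^n$. A Lorentz matrix on $\real^{1+(n+1)}$ that
preserves the forward cone has first row $(\sqrt{1+|a|^2},a)$, and every
$a\in\real^{n+1}$ occurs. It sends $(1,\xi)$ to $w_a(\xi)\,(1,\phi\xi)$, where
$$w_a(\xi)=\sqrt{1+|a|^2}+a\cdot\xi\ ,$$
and this defines the conformal map $\phi$. Invariance of the Lorentz form gives
$|\phi\xi-\phi\eta|^2=|\xi-\eta|^2/(w_a(\xi)w_a(\eta))$, so the Jacobian is
$J_\phi=w_a^{-n}$. The group acts on functions by $F_\phi=J_\phi^{1/p}\,F\circ\phi$.
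A change of variables, using $(m-1)\gamma/2=n/p'$, gives
\begin{gather}
\Lambda(F_\phi)=\Lambda(F)\ ,\qquad \|F_\phi\|_p=\|F\|_p\ ,\label{eq:inv}\\
\int_{S^n}F_\phi^{\,s}\,d\xi=\int_{S^n}F^s\,w_a^{\,n(s/p-1)}\,d\xi
\qquad\text{where } J_{\phi^{-1}}=w_a^{-n}\ .\label{eq:norm}
\end{gather}
Since $w_a=1+a\cdot\xi+O(|a|^2)$, the gradient of \eqref{eq:norm} at $a=0$ is
$n(s/p-1)\int\xi\,F^s\,d\xi$. Hence for $s\ne p$ and $F\in L^s$
\begin{equation}\label{eq:center}
\phi\mapsto\|F_\phi\|_s\ \text{ has an extremum at the identity}
\quad\Longrightarrow\quad \int_{S^n}\xi\,F^s\,d\xi=0\ .
\end{equation}

\section{Multilinear integrals and reflection}

The hypothesis $p<m$ is the same as $m\gamma/2<n$, and this supplies all the
compactness required.

\begin{lem}\label{lem:compact}
$Z$ is finite. On the non-negative functions in $L^m(S^n)$, $\Lambda$ is finite and
weakly sequentially continuous.
\end{lem}

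\begin{proof}
$K$ is the geometric mean of the $m$ products $\prod_{j\ne i}|\xi_i-\xi_j|^{-m\gamma/2}$,
$i=1,\ldots,m$. So by H\"older's inequality
$$Z\le\Big[\int_{S^n}|\xi-\eta|^{-m\gamma/2}\,d\xi\Big]^{m-1}<\infty\ ,\qquad \eta\in S^n\ .$$
Suppose $L\ge0$ is integrable on $(S^n)^m$ and unchanged when all variables are
rotated together. Integrating $L$ in all variables but one gives the constant
$\|L\|_1$. H\"older's inequality for the measure $L\,d\xi_1\cdots d\xi_m$ then yields
\begin{equation}\label{eq:holder}
\int L\prod_k F_k(\xi_k)\,d\xi_1\cdots d\xi_m\le\|L\|_1\prod_k\|F_k\|_m\ .
\end{equation}
Taking $L=K$ shows that $\Lambda$ is finite. Taking $L=K-\min(K,R)$ and $R\to\infty$
shows that $\Lambda$ is a uniform limit, on bounded sets, of functionals with bounded
kernels. These are weakly sequentially continuous. Indeed, if $F_\nu\rightharpoonup F$
in $L^m$, the products $\prod_kF_\nu(\xi_k)$ are bounded in $L^m((S^n)^m)$ and converge
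when tested against product functions, so they converge weakly to $\prod_kF(\xi_k)$.
\end{proof}

The next lemma identifies the maximizers. The expansion in signs is the one familiar
from Griffiths' first inequality for ferromagnets \cite{G}; compare also \cite{BS}.

\begin{lem}\label{lem:reflect}
Let $F\ge0$ satisfy $\Lambda(G)\le\Lambda(F)<\infty$ for every $G\ge0$ equimeasurable
with $F$. If $F\in L^s$ and $\int\xi\,F^s\,d\xi=0$ for some $s\ge1$, then $F$ is constant.
\end{lem}

\begin{proof}
Assume $F\not\equiv0$. Fix a unit vector $e$, let $\sigma$ be the reflection in
$e^\perp$, and let $H=\{\xi\in S^n:\xi\cdot e>0\}$. For $\xi\in H$ write
$$F(\xi)=u(\xi)+v(\xi)\ ,\qquad F(\sigma\xi)=u(\xi)-v(\xi)\ ,$$
so that $u\ge|v|$. Define $G$ by the same formulas with $|v|$ in place of $v$. This at
most exchanges the values at $\xi$ and $\sigma\xi$, so $G$ is equimeasurable with $F$.

For distinct $\xi_i,\xi_j\in H$ we have $|\xi_i-\xi_j|<|\xi_i-\sigma\xi_j|$. Hence
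$$|\xi_i-\xi_j|^{-\gamma}=\alpha_{ij}+\beta_{ij}\ ,\qquad
|\xi_i-\sigma\xi_j|^{-\gamma}=\alpha_{ij}-\beta_{ij}\qquad
\text{with }\alpha_{ij},\beta_{ij}>0\ .$$
Split $(S^n)^m$ into $2^m$ reflected copies of $H^m$, indexed by signs
$\tau\in\{\pm1\}^m$. With $u_k=u(\xi_k)$ and $v_k=v(\xi_k)$,
\begin{align}
\Lambda(F)&=\int_{H^m}\sum_\tau\ \prod_k(u_k+\tau_kv_k)\prod_{i<j}(\alpha_{ij}+\tau_i\tau_j\beta_{ij})\notag\\
&=\int_{H^m}\sum_{I\subset\{1,\ldots,m\}}c_I\prod_{k\in I}v_k\prod_{k\notin I}u_k\ ,\label{eq:expand}
\end{align}
where
$$c_I=\sum_\tau\ \prod_{k\in I}\tau_k\prod_{i<j}(\alpha_{ij}+\tau_i\tau_j\beta_{ij})\ .$$
Any monomial in the signs sums to $0$ or $2^m$. So $c_I\ge0$, and $c_{\{1,2\}}>0$
because of the term whose only factor $\beta$ is $\beta_{12}$.

Formula \eqref{eq:expand} with $|v|$ for $v$ gives $\Lambda(G)$, which is finite, so
every term is integrable. No term decreases on passing from $v$ to $|v|$. Therefore
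$$0\ge\Lambda(G)-\Lambda(F)\ge\int_{H^m}c_{\{1,2\}}\,\big(|v_1v_2|-v_1v_2\big)\prod_{k\ge3}u_k\ .$$
Since $u\not\equiv0$, this forces $v(\xi)v(\eta)\ge0$ for almost every
$(\xi,\eta)\in H^2$. Thus $v$ has a single sign on $H$, and so does $F^s-F^s\circ\sigma$. But
$$\int_H(\xi\cdot e)\,\big(F^s-F^s\circ\sigma\big)\,d\xi=e\cdot\int_{S^n}\xi\,F^s\,d\xi=0\ ,$$
so $F=F\circ\sigma$ almost everywhere. The vector $e$ was arbitrary and reflections
generate $O(n+1)$. Averaging over this group shows that $F$ is constant.
\end{proof}

\section{Optimal constant and extremal functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The inequality.} Fix $\varepsilon>0$ and set
$$N(F)=\|F\|_p+\varepsilon\|F\|_m\ .$$
The set $\{F\ge0:N(F)\le1\}$ is closed, bounded and convex in $L^m$, hence weakly
sequentially compact. By Lemma~\ref{lem:compact}, $\Lambda$ attains its maximum on this
set at some $F$, and $\Lambda(F)>0$.

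If $\|F_\phi\|_m<\|F\|_m$ for some $\phi$, then by \eqref{eq:inv} the function
$F_\phi/N(F_\phi)$ would give a larger value of $\Lambda$. So $\|F_\phi\|_m$ is least at
the identity, and $\int\xi\,F^m\,d\xi=0$ by \eqref{eq:center}. Equimeasurable functions
have the same value of $N$, so Lemma~\ref{lem:reflect} shows that $F$ is a constant.
That constant is at most $1$, so the maximum is at most $Z$. By homogeneity
$$\Lambda(G)\le Z\,\big(\|G\|_p+\varepsilon\|G\|_m\big)^m
\qquad\text{for all non-negative }G\in L^m\ .$$
Let $\varepsilon\to0$ to obtain \eqref{eq:sphere} on $L^m$. Truncation and monotone
convergence extend it to $L^p$.

\smallskip
\emph{The cases of equality.} Constants give equality in \eqref{eq:sphere}, and by
\eqref{eq:inv} so do their conformal images $c\,w_a^{-n/p}$. Conversely, let
$F\not\equiv0$ give equality. By \eqref{eq:norm}, the norms $\|F_\phi\|_1$ are the values
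of the positive continuous function
$$\Phi(a)=\int_{S^n}F\,w_a^{-n/p'}\,d\xi\ .$$
Outside the cap $E=\{\xi:1+\xi\cdot a/|a|<\delta\}$ we have $w_a\ge\delta|a|$. On $E$
apply H\"older's inequality and $\int w_a^{-n}\,d\xi=1$. This gives
$$\Phi(a)\le(\delta|a|)^{-n/p'}\|F\|_1+\|F\chi_E\|_p\ .$$
The last term tends to $0$ with $\delta$, uniformly in $a$. So $\Phi(a)\to0$ as
$|a|\to\infty$, and $\Phi$ attains its maximum.

Replace $F$ by a conformal image with the largest $L^1$ norm. Equality in
\eqref{eq:sphere} persists, and $\int\xi\,F\,d\xi=0$ by \eqref{eq:center}. By
\eqref{eq:sphere} no equimeasurable function has a larger value of $\Lambda$, so
Lemma~\ref{lem:reflect} shows that this image is constant. The original function is
therefore of the form $c\,w_a^{-n/p}$.

To return to $\real^n$, write $a=(a',a_{n+1})$, $1/b=\sqrt{1+|a|^2}-a_{n+1}$ and
$x_0=-ba'$. Every pair $b>0$, $x_0\in\real^n$ arises in this way, and
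$$(1+|x|^2)\,w_a(\xi(x))=b^{-1}\big(b^2+|x-x_0|^2\big)\ .$$
This gives the stated extremal functions.
\end{proof}

\section{Several functions and unequal exponents}

The proof of Theorem~\ref{thm:main} is complete. Beckner also allows a different
function in each variable (\cite{B13}; Theorem~6 of \cite{B95} for unequal exponents),
and the same argument covers that case.

\begin{thm}\label{thm:general}
Let $\gamma_{ij}=\gamma_{ji}\ge0$, and suppose the pairs with $\gamma_{ij}>0$ form a
connected graph on $\{1,\ldots,m\}$. Let $1<p_k<\infty$ with
$\sum_{j\ne k}\gamma_{jk}=2n/p_k'$, and assume that
$Z=\int_{(S^n)^m}\prod_{i<j}|\xi_i-\xi_j|^{-\gamma_{ij}}\,d\xi_1\cdots d\xi_m$ is finite.
For non-negative, non-zero $f_k\in L^{p_k}(\real^n)$
$$\int_{\real^{mn}}\prod_kf_k(x_k)\prod_{i<j}|x_i-x_j|^{-\gamma_{ij}}\,dx_1\cdots dx_m
\le Z\prod_k|S^n|^{1/p_k'}\|f_k\|_{p_k}\ .$$
Equality holds if and only if $f_k=A_k(b^2+|x-x_0|^2)^{-n/p_k}$ with the same $b$ and
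$x_0$ for all $k$.
\end{thm}

\begin{proof}
Pass to the sphere and let conformal maps act on $F_k$ with the exponent $p_k$. The
multilinear form $\Lambda(F_1,\ldots,F_m)$ is invariant as in \eqref{eq:inv}. Fix
$r>\max(m,p_1,\ldots,p_m)$ and put $N_k(F)=\|F\|_{p_k}+\varepsilon\|F\|_r$. By
\eqref{eq:holder} and the proof of Lemma~\ref{lem:compact}, $\Lambda$ attains a positive
maximum subject to $F_k\ge0$ and $N_k(F_k)\le1$. For a maximizer,
$\prod_kN_k((F_k)_\phi)$ is least at the identity. Differentiating by means of
\eqref{eq:norm} gives
\begin{equation}\label{eq:joint}
\sum_k\lambda_k\int_{S^n}\xi\,F_k^{\,s}\,d\xi=0\qquad\text{with all }\lambda_k>0\ ,
\end{equation}
where $s=r$.

Fix $e$, let $u^{(k)}$ and $v^{(k)}$ be the even and odd parts of $F_k$, and rearrange
all the functions at once as in Lemma~\ref{lem:reflect}. Expansion \eqref{eq:expand}
holds with $u_k=u^{(k)}(\xi_k)$ and $v_k=v^{(k)}(\xi_k)$. Now $\alpha_{ij}>0$ and
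$\beta_{ij}\ge0$, with $\beta_{ij}>0$ on the edges of the graph. Taking the factors
$\beta$ along a path from $i$ to $j$ shows that $c_{\{i,j\}}>0$. As before,
$v^{(i)}(\xi)\,v^{(j)}(\eta)\ge0$ almost everywhere on $H^2$ whenever $i\ne j$.

If two or more of the $v^{(k)}$ are non-zero, then all of them have a common sign on
$H$, which contradicts \eqref{eq:joint}. If exactly one, say $v^{(i)}$, is non-zero,
replace $F_i$ by $\frac12(F_i+F_i\circ\sigma)$. The other functions are even, so
$\Lambda$ is unchanged. But $N_i$ decreases, by strict convexity of $L^{p_i}$, which
contradicts maximality. Thus each $F_k$ is even across every equator and is constant.
Letting $\varepsilon\to0$ and truncating proves the inequality.

In a case of equality, choose $\phi$ to maximize $\sum_k\|(F_k)_\phi\|_1$; the estimate
for $\Phi$ shows that this is possible. The transformed functions satisfy
\eqref{eq:joint} with $s=1$ and $\lambda_k=n/p_k'$. The two preceding paragraphs, with
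$\varepsilon=0$, show that they are constant. Hence $F_k=c_k\,w_a^{-n/p_k}$ with a common
$a$. Conversely, these functions give equality by conformal invariance.
\end{proof}

\begin{Rem}
The condition $Z<\infty$ is necessary for any bound, as $F_k=1$ shows. For equal
exponents with $p<m$ it is given by Lemma~\ref{lem:compact}. A criterion for general
$\gamma_{ij}$ is in \cite{SWY}, and the constant for $m=3$ is evaluated in \cite{GM}.
\end{Rem}

\end{document}
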